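\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\haus}{\mathscr H}
\newcommand{\Leb}{\mathscr L}
\newcommand{\dist}{\mathsf d}
\newcommand{\bd}{\bar{\mathsf d}}
\newcommand{\kato}{\mathrm k}
\newcommand{\eps}{\varepsilon}
\newcommand{\Iloc}{\mathbf I_{\mathrm{loc},N}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\set}{set}

\begin{document}
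\title[The sharp Kato threshold for GH and IF convergence]{The sharp Kato threshold for the agreement of Gromov--Hausdorff and intrinsic flat limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complete oriented $N$-manifolds for which the negative part of the Ricci curvature has Kato constant at most $\gamma$ at one fixed time. If $\gamma<\frac{N-1}{N-2}$, this class is Gromov--Hausdorff precompact. Along every non-collapsed convergent sequence, the orientation currents then subconverge to a current of multiplicity one whose canonical set is the whole limit space. For $N\ge3$ this conclusion fails for every $\gamma\ge\frac{N-1}{N-2}$. If the Kato constants tend to zero uniformly as time tends to zero, at any rate, then the mass measure of the limit current, the limit of the volumes and the Hausdorff measure coincide. This removes the Dini condition from a theorem of Mondino and Perales. The proof combines a conformal change to a weighted manifold of effective dimension one with coordinates made of distance functions.
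\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The intrinsic flat limit of a sequence of oriented manifolds can be smaller than its Gromov--Hausdorff limit: thin regions disappear, and sheets of opposite orientation cancel \cite{SW2}. Sormani--Wenger \cite{SW1} showed that neither happens for non-collapsed closed manifolds of non-negative Ricci curvature. Matveev--Portegies \cite{MaP} allowed any lower Ricci bound and proved that the limit has multiplicity one. Orientability of the limit spaces, and of non-collapsed RCD spaces, was studied by Honda \cite{Honda}, Brena--Bru\`e--Pigati \cite{BBP} and Cavallucci--Marti--Mondino--Perales \cite{CMMP}.

Mondino--Perales \cite{MP} recently extended the agreement of the two limits to manifolds whose Ricci curvature is not uniformly bounded below. For a complete manifold $(M,g)$ with heat kernel $H$, let
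\[
\kato_t(M,g)=\sup_{x\in M}\int_0^t\!\!\int_M H(s,x,y)\Ric_-(y)\,d\vol_g(y)\,ds ,
\]
where $\Ric_-$ is the least non-negative function with $\Ric\ge-\Ric_-g$. Their Theorem 1.6 concerns non-collapsed sequences with a \emph{strong Kato bound}. This requires
\begin{equation}\label{eq:dini}
\kato_t(M_i,g_i)\le\omega(t)\quad\text{for }t\le t_0,\qquad\int_0^{t_0}\frac{\omega(t)}t\,dt<\infty,
\end{equation}
with $\omega$ non-decreasing. The Dini condition enters through the Reifenberg-type regularity theory of Carron--Mondello--Tewodrose \cite{CMT1,CMT2}.

In this paper we assume only that $\kato_{t_0}\le\gamma$ at one time $t_0$, and we determine exactly for which $\gamma$ the two limits agree. The threshold is
\[
\gamma_N:=\frac{N-1}{N-2}\quad(N\ge3),\qquad\gamma_2:=+\infty .
\]
As far as we know, agreement had not been proved under such a bound for any $\gamma>0$. Even volume doubling and precompactness were known only for $\gamma<\frac1{N-2}$ \cite{CMT2}; see \cite{Carron} for earlier work and \cite{BRRT} for non-smooth spaces.

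All manifolds below are smooth, connected, complete, without boundary and of dimension $N\ge2$. We write $T_i$ for the current of integration over an oriented manifold $M_i$. The notation for currents is recalled in Section~\ref{ss:currents}.

\begin{definition}\label{def:conv}
Oriented pointed manifolds $(M_i,g_i,x_i)$ \emph{converge to} $(X,\dist,x,\mu,T)$ if $X$ is a proper metric space, $\mu$ is a Radon measure on $X$, $T\in\Iloc(X)$, and all the spaces embed isometrically into one complete space $Z$ in which
\begin{itemize}
\item $x_i\to x$, and $M_i\to X$ locally in Hausdorff distance;
\item $\vol_{g_i}\to\mu$ weakly, and $T_i\to T$ in the local flat topology.
\end{itemize}
We say that $T$ \emph{orients} $X$ if $\partial T=0$, $\set(T)=X$, and $T$ has multiplicity one $\haus^N$-a.e.
\end{definition}

When the tangent norms are Euclidean, multiplicity one means $\|T\|=\haus^N$, which is the definition used in \cite{MP}. In general an area factor appears, as in \cite{CMMP}.

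\begin{theorem}\label{thm:main}
Let $t_0>0$ and $0<\gamma<\gamma_N$. Let $(M_i,g_i,x_i)$ be oriented $N$-manifolds with $\kato_{t_0}(M_i,g_i)\le\gamma$. Then a subsequence converges, and every subsequential limit $(X,\dist,x,\mu,T)$ satisfies one of the following.
\begin{itemize}
\item \emph{Collapsing case:} $\vol_{g_i}(B_1(x_i))\to0$ along the subsequence, $\mu=0$ and $T=0$.
\item \emph{Non-collapsing case:} $\liminf_i\vol_{g_i}(B_1(x_i))>0$ along the subsequence, and $T$ orients $X$. The space $X$ is countably $\haus^N$-rectifiable and locally Ahlfors $N$-regular. Each of the measures $\|T\|$, $\mu$, $\haus^N$ is at most $C(N,\gamma)$ times each of the others, and one can take $C(N,\gamma)=e^{6N\gamma}$ if $\gamma\le\frac14$.
\end{itemize}
\end{theorem}

If the diameters are bounded, the second case says that $(X,\dist,T)$ is an integral current space and that the Gromov--Hausdorff and intrinsic flat limits agree. Letting $\gamma\to0$ in the last assertion gives the full conclusion of \cite[Theorem 1.6]{MP}, as well as volume convergence, without the Dini condition.

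\begin{corollary}\label{cor:kato}
Let oriented $N$-manifolds $(M_i,g_i,x_i)$ converge to $(X,\dist,x,\mu,T)$ with $\mu\ne0$, and assume that
\begin{equation}\label{eq:vanishing}
\lim_{t\downarrow0}\,\limsup_{i\to\infty}\kato_t(M_i,g_i)=0 .
\end{equation}
Then $\partial T=0$, $\set(T)=X$ and $\|T\|=\mu=\haus^N$.
\end{corollary}

The next result shows that the range of $\gamma$ in Theorem~\ref{thm:main} is optimal, including at the endpoint. It also shows that, for $N\ge4$, no smallness of $\gamma$ can replace \eqref{eq:vanishing}.

\begin{theorem}\label{thm:sharp}
There exist convergent sequences of oriented $N$-manifolds, with $\mu\neq0$, of the following kinds.
\begin{enumerate}[\rm(i)]
\item For $N\ge3$: $\kato_t(M_i,g_i)<\gamma_N$ for all $i$ and all $t$, and $X$ is $\R^N$ with a segment attached. In particular $\set(T)\ne X$.
\item For $N\ge3$: the $M_i$ are closed, $\limsup_i\kato_t(M_i,g_i)\le\gamma_N$ for all $t$, $X$ is a flat $N$-torus, and $T=0$.
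\item For $N\ge4$ and any given $\gamma>0$: $\kato_1(M_i,g_i)\le\gamma$, $X$ is a non-Euclidean normed space, and $\|T\|=\mu\ne\haus^N$.
\end{enumerate}
\end{theorem}

The Kato bound is used only to produce an auxiliary function.

\begin{definition}
Let $\lambda>\lambda_N:=\frac{N-2}{N-1}$ and $\kappa,A\ge0$. A \emph{$(\lambda,\kappa,A)$-gauge} on $(M,g)$ is a smooth function $f:M\to[0,A]$ such that
\begin{equation}\label{eq:gauge}
\Ric\ge\big(\Delta f+\lambda|\nabla f|^2-\kappa\big)\,g,\qquad\text{where }\Delta=\operatorname{div}\nabla .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:gauge}
Fix $\lambda>\lambda_N$ and $\kappa,A\ge0$. The conclusions of Theorem~\ref{thm:main} hold for every sequence of oriented $N$-manifolds admitting $(\lambda,\kappa,A)$-gauges, with $e^{NA}$ in place of $C(N,\gamma)$.
\end{theorem}

\begin{remark}
In terms of $e^{\lambda f}$, condition \eqref{eq:gauge} is a spectral lower Ricci bound with a supersolution that is bounded above and below. The constant $\frac{N-1}{N-2}$ is known to be critical for spectral bounds: Antonelli--Xu proved a sharp bound on the total volume up to this value \cite{AX1}, and constructed connected sums beyond it \cite{AX2}.
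\end{remark}

\begin{remark}
We do not decide whether $\|T\|=\haus^N$ always holds in the non-collapsing case of Theorem~\ref{thm:main} when $N\le3$. We also do not address uniqueness of the orientation of $X$, which is proved in \cite{MP} under \eqref{eq:dini}.
\end{remark}

\subsection*{Plan of the paper and ideas of the proofs}
Section~\ref{s:prelim} collects facts on currents and constructs the gauge. In Section~\ref{s:charts} we work with $\bar g=e^{2f}g$ and the measure $e^{2f}\vol_g$. This is the time change used in \cite{CMT2}, where $\lambda>N-2$ yields an RCD space. For $\lambda>\lambda_N$ one still has a lower bound on the weighted Ricci tensor of effective dimension one. The comparison theory of Wylie--Yeroshkin \cite{WY} then applies, because the weight is bounded; see also \cite{Fujitani,Ito}. Related conformal computations go back to Shen--Ye \cite{SY}, and are used for spectral Ricci bounds in \cite{HW,SWZ}.

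Neither RCD theory nor topological charts are at our disposal in this range. We use instead $N$ distance functions as coordinates. Non-collapsing forces their gradients to be independent on average, by an elementary count of directions. On a suitable small ball these gradients are almost parallel, so the Jacobian determinant is almost constant and cannot cancel. Harmonic replacement, the segment inequality and the maximal function are used here as in Cheeger--Colding \cite{CC1,CC3}. The idea of controlling orientations through Sobolev bounds on top-degree forms appears in \cite{Honda}.

In Section~\ref{s:proofs} we pass to the limit, first for $\bar g_i$ and then for $g_i$, and we construct the examples.

\section{Preliminaries}\label{s:prelim}

\subsection{Metric currents}\label{ss:currents}
We use the currents of Ambrosio--Kirchheim \cite{AK}, in the local form of Lang--Wenger \cite{LW}. The group of locally integral $N$-currents is denoted by $\Iloc(X)$. For $T\in\Iloc(X)$, the set $\set(T)$ consists of the points where the mass measure $\|T\|$ has positive lower $N$-density. It is countably $\haus^N$-rectifiable, and
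\begin{equation}\label{eq:rep}
\|T\|=\mathsf a\,|\theta_T|\,\haus^N\llcorner\set(T)
\end{equation}
by \cite[Theorems 4.6 and 9.5]{AK}. Here the multiplicity $|\theta_T|$ is a positive integer and is invariant under biLipschitz maps. The area factor $\mathsf a$ depends only on the approximate tangent norm, and equals $1$ when this norm is Euclidean.

We need two results of Kirchheim \cite{Kir}.
\begin{itemize}
\item[(K1)] If $h:K\subset\R^N\to X$ is biLipschitz, then for a.e.\ $q\in K$ there is a norm $\|\cdot\|_q$ with $\dist(h(y),h(z))=\|y-z\|_q+o(|y-q|+|z-q|)$. This is the approximate tangent norm at $h(q)$.
\item[(K2)] If $X$ is countably $\haus^N$-rectifiable and $\haus^N$ is locally finite, then $\haus^N(B_r(p))/(\omega_Nr^N)\to1$ as $r\downarrow0$, for a.e.\ $p$.
\end{itemize}

Suppose that oriented manifolds $(M_i,g_i,x_i)$ converge in the pointed Gromov--Hausdorff sense to a proper space, and that $\sup_i\vol_{g_i}(B_R(x_i))<\infty$ for all $R$. Then a subsequence converges in the sense of Definition~\ref{def:conv}. This follows from weak compactness of measures and the common realization lemma \cite[Lemma 2.19]{MP}; cf.\ \cite{LW}. Local flat convergence implies weak convergence, so every limit satisfies
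\begin{equation}\label{eq:lsc}
\partial T=0,\qquad\|T\|\le\mu .
\end{equation}

We write $\phi_i\to\phi$, for functions on $M_i$ and $X$, if $\phi_i(y_i)\to\phi(y)$ whenever $y_i\to y$ in $Z$.

\begin{lemma}\label{lem:test}
Let $(M_i,g_i,x_i)$ converge to $(X,\dist,x,\mu,T)$. Let $\phi_i:M_i\to\R$ and $\pi_i:M_i\to\R^N$ be uniformly Lipschitz, with $\phi_i$ supported in $B_R(x_i)$ for a fixed $R$. If $\phi_i\to\phi$ and $\pi_i\to\pi$, then $T_i(\phi_i,\pi_i)\to T(\phi,\pi)$.
\end{lemma}

\begin{proof}
Extend $\phi$ and $\pi$ to Lipschitz maps on $Z$, with $\phi$ of bounded support. Then $T_i(\phi,\pi)\to T(\phi,\pi)$, and the differences $\phi_i-\phi$ and $\pi_i-\pi$ tend to zero uniformly on $B_{R'}(x_i)$ for every $R'$. Replacing $\phi_i$ by $\phi$ thus changes $T_i(\phi_i,\pi_i)$ by $o(1)$. Next replace the components of $\pi_i$ by those of $\pi$, one at a time. If $\zeta$ is the wedge product of the other $N-1$ differentials, Stokes' theorem gives
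\[
\int_{M_i}\phi\,d(\pi_i^j-\pi^j)\wedge\zeta=-\int_{M_i}(\pi_i^j-\pi^j)\,d\phi\wedge\zeta\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Kato bounds and gauges}
For a function $W\ge0$, define $\kato_t(W)$ as above with $W$ in place of $\Ric_-$. By \cite[Corollary 3.2]{CMT2}, if $\kato_{t_0}(W)\le1-e^{-\beta t_0}$ with $\beta>0$, then there is a weak solution of
\begin{equation}\label{eq:cmt}
-\Delta\varphi-W\varphi+2\beta\varphi=2\beta,\qquad1\le\varphi\le2e^{\beta t_0}.
\end{equation}

\begin{lemma}\label{lem:gauge}
If $\kato_{t_0}(M,g)\le\gamma<\gamma_N$, then $M$ admits a $(\lambda,\kappa,A)$-gauge, where $\lambda>\lambda_N$ and $A$ depend only on $N,\gamma$, and $\kappa$ depends only on $N,\gamma,t_0$. If $\gamma\le\frac14$, one can take $A=6\gamma$.
\end{lemma}

\begin{proof}
Choose $\gamma'>\gamma$ and $\lambda>\lambda_N$ with $\lambda\gamma'<1$, and define $\beta$ by $1-e^{-\beta t_0}=\lambda\gamma'$. Take a smooth function $W$ with $\Ric_-\le W\le\Ric_-+(\gamma'-\gamma)/t_0$. Then $\kato_{t_0}(\lambda W)\le\lambda\gamma'$. Let $\varphi$ solve \eqref{eq:cmt} for the potential $\lambda W$; it is smooth by elliptic regularity. The function $f=\lambda^{-1}\log\varphi$ satisfies
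\[
\Delta f+\lambda|\nabla f|^2=\frac{\Delta\varphi}{\lambda\varphi}\le\frac{2\beta}\lambda-\Ric_-,\qquad0\le f\le\frac1\lambda\log\frac2{1-\lambda\gamma'} .
\]
This is \eqref{eq:gauge} with $\kappa=2\beta/\lambda$. For $\gamma\le\frac14$, take $\gamma'=2\gamma$ and $\lambda=1/(4\gamma)$, so that $f\le4\gamma\log4\le6\gamma$.
\end{proof}

In the examples, Kato constants are estimated as follows.

\begin{lemma}\label{lem:super}
If $U\ge0$ is smooth and $-\Delta U\ge\Ric_--\beta$ for a constant $\beta\ge0$, then $\kato_t(M,g)\le\sup U+\beta t$.
\end{lemma}

\begin{proof}
Let $H_\Omega$ be the Dirichlet heat kernel of a smooth relatively compact domain $\Omega$, with $\Omega=M$ if $M$ is closed. The function $\int_0^t\int_\Omega H_\Omega(s,x,\cdot)\Ric_-\,d\vol_g\,ds$ solves $(\partial_t-\Delta)u=\Ric_-$ with zero initial and boundary data. By the maximum principle it is at most $U(x)+\beta t$. Now let $\Omega$ exhaust $M$.
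\end{proof}

\section{Comparison geometry, harmonic functions and almost Euclidean charts}\label{s:charts}

In this section $(M,g)$ is an oriented $N$-manifold with a $(\lambda,\kappa,A)$-gauge $f$. We set
\[
\bar g=e^{2f}g,\qquad\nu=\vol_{\bar g},\qquad\bd=\dist_{\bar g},\qquad\bd_a=\bd(a,\cdot).
\]
Unless stated otherwise, balls, geodesics and norms refer to $\bar g$, and integrals over $M$ are taken with respect to $\nu$. The symbols $\Delta$, $\nabla$, $\Ric$ refer to $g$, and $\bar\nabla$ is the connection of $\bar g$. Constants may depend on $N,\lambda,\kappa,A$ without mention. Note that $g\le\bar g\le e^{2A}g$.

\subsection{Comparison estimates}
In polar coordinates centred at $a$, write $d\nu=\mathcal A(t,\vartheta)\,dt\,d\vartheta$, with $\mathcal A=0$ beyond the cut locus. For a.e.\ pair $(y,z)$, let $c_{yz}$ be the unique minimizing geodesic from $y$ to $z$, parametrized by arclength.

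\begin{lemma}\label{lem:comp}
For every $R>0$ there is $C=C(R)$ such that, for all $a\in M$ and $0<r\le r'\le R$:
\begin{enumerate}[\rm(i)]
\item $\mathcal A(r',\vartheta)\le C(r'/r)^{N-1}\mathcal A(r,\vartheta)$ and $\mathcal A(r,\vartheta)\le Cr^{N-1}$;
\item $\nu(B_{r'}(a))\le C(r'/r)^N\nu(B_r(a))$ and $\nu(B_r(a))\le Cr^N$;
\item for every Borel function $F\ge0$,
\[
\fint_{B_r(a)}\fint_{B_r(a)}\Big(\int_{c_{yz}}F\Big)\,d\nu(y)\,d\nu(z)\le Cr\fint_{B_{2r}(a)}F;
\]
\item the distribution $\Delta\bd_a$ is a signed Radon measure, and $|\Delta\bd_a|(B_R(a))\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V=(N-2)f$. The conformal transformation rules are
\begin{align}
\Ric_{\bar g}&=\Ric-(N-2)(\nabla df-df\otimes df)-\big(\Delta f+(N-2)|df|_g^2\big)g,\notag\\
\bar\nabla dh&=\nabla dh-df\otimes dh-dh\otimes df+\langle df,dh\rangle_g\,g.\label{eq:hessconf}
\end{align}
Together with \eqref{eq:gauge}, they give
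\begin{equation}\label{eq:ric1}
\Ric_{\bar g}+\bar\nabla dV+\frac{dV\otimes dV}{N-1}=\Ric-(\Delta f)g-\lambda_N\,df\otimes df\ge-\kappa\bar g .
\end{equation}

We now follow the argument of \cite{WY}. Along a minimizing geodesic from $a$, set $J=e^{-V}\mathcal A$ and $\psi=\log J$. The mean curvature of the distance spheres is $\psi'+V'$. Hence the Riccati inequality and \eqref{eq:ric1} yield
\[
\psi''\le-\frac{(\psi')^2+2V'\psi'}{N-1}+\kappa .
\]
Introduce the parameter $s(t)=\int_0^te^{-2V/(N-1)}$, which satisfies $e^{-2A}t\le s\le t$. With $K=e^{2A}\sqrt\kappa$, the function $m=d\psi/ds$ obeys
\[
\frac{dm}{ds}\le-\frac{m^2}{N-1}+(N-1)K^2 .
\]
By Riccati comparison, $m\le(N-1)(s^{-1}+K)$. Integrating in $s$ gives the first inequality in (i), and the second follows by letting the smaller radius tend to zero. We also obtain
\begin{equation}\label{eq:psi}
\psi'\le C/t\qquad\text{for }t\le R .
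\end{equation}
Assertion (ii) follows by integrating (i).

Assertion (iii) is the segment inequality of \cite{CC1}, and the usual proof applies. For fixed $y$ and $\tau\in[\frac12,1]$, the map $z\mapsto c_{yz}(\tau\bd(y,z))$ is injective off the cut locus and sends $B_r(a)$ into $B_{2r}(a)$. By (i), its Jacobian is at least $C^{-1}$. This bounds the contribution of the half of $c_{yz}$ nearer to $z$, and the other half is symmetric.

For (iv), observe that $\langle d\bd_a,d\phi\rangle_g\,d\vol_g=\partial_t\phi\,J\,dt\,d\vartheta$. Let $\phi\ge0$ be a test function supported in $B_{2R}(a)$, and integrate by parts along each ray. The boundary term at the cut locus is non-negative, so \eqref{eq:psi} gives
\[
\int\langle d\bd_a,d\phi\rangle_g\,d\vol_g\ge-C\int\frac\phi{\bd_a}\,d\nu .
\]
Thus $C\bd_a^{-1}\nu-\Delta\bd_a$ is a non-negative measure on $B_{2R}(a)$. By (i), $\int_{B_{2R}(a)}\bd_a^{-1}\le C$. Testing with a cut-off function equal to $1$ on $B_R(a)$ proves (iv).
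\end{proof}

Applying (iii) to $F=|dw|$ gives, for smooth $w$, the Poincar\'e inequality
\begin{equation}\label{eq:poinc}
\fint_{B_r(a)}\fint_{B_r(a)}|w(y)-w(z)|\,d\nu(y)\,d\nu(z)\le Cr\fint_{B_{2r}(a)}|dw| .
\end{equation}
By (ii), the weak $(1,1)$ maximal inequality holds at bounded scales.

\subsection{An integral bound for the Hessian of harmonic functions}
The constant $\lambda_N$ now appears a second time, through the refined Kato inequality.

\begin{lemma}\label{lem:hess}
Let $0<r\le1$ and let $\Delta h=0$ in $B_{2r}(a)$. Then
\[
\fint_{B_r(a)}|\bar\nabla dh|\le\frac Cr\Big(\fint_{B_{2r}(a)}|dh|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
In this proof, norms and integrals refer to $g$; this only affects the constants. Fix $\alpha$ with $\lambda_N<\alpha<\min\{\lambda,1\}$. For $\tau>0$ put
\[
b=(|\nabla h|^2+\tau^2)^{1/2},\qquad w=b^\alpha,\qquad\varphi=e^{\alpha f},\qquad Q=\Delta f+\lambda|\nabla f|^2-\kappa .
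\]
Since $\nabla dh$ is symmetric and trace-free, $|\nabla b|^2\le\frac{N-1}N|\nabla dh|^2$. Bochner's formula and \eqref{eq:gauge} then give
\begin{align*}
\Delta w&=\alpha b^{\alpha-2}\big(|\nabla dh|^2-(2-\alpha)|\nabla b|^2+\Ric(\nabla h,\nabla h)\big)\\
&\ge\alpha w\Big(\tfrac{N-1}N(\alpha-\lambda_N)\,b^{-2}|\nabla dh|^2+Q\Big)-\alpha|Q|\tau^\alpha .
\end{align*}
On the other hand, $\Delta\varphi=\alpha\varphi\big(Q+\kappa-(\lambda-\alpha)|\nabla f|^2\big)$. Set $Y=b^{-1}|\nabla dh|+|\nabla f|$ and $\mathbf v=\varphi\nabla w-w\nabla\varphi$. The terms $\alpha\varphi wQ$ cancel in $\operatorname{div}\mathbf v=\varphi\Delta w-w\Delta\varphi$. We find, for some $c>0$,
\[
\operatorname{div}\mathbf v\ge\varphi w(cY^2-\kappa)-\varphi|Q|\tau^\alpha,\qquad|\mathbf v|\le\varphi wY .
\]
Take a cut-off $\chi$ with compact support in $B_{2r}(a)$, equal to $1$ on $B_r(a)$, and with $|\nabla\chi|\le C/r$. Multiply by $\chi^2$, integrate by parts and use Young's inequality. As $\tau\to0$,
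\[
\int\chi^2b^\alpha Y^2\le\frac C{r^2}\int_{B_{2r}(a)}b^\alpha+o(1).
\]
By \eqref{eq:hessconf}, $|\bar\nabla dh|\le CbY$. Therefore
\[
\int_{B_r(a)}|\bar\nabla dh|\le C\Big(\int\chi^2b^\alpha Y^2\Big)^{1/2}\Big(\int_{B_{2r}(a)}b^{2-\alpha}\Big)^{1/2}.
\]
Let $\tau\to0$, and conclude by H\"older's inequality and doubling.
\end{proof}

\subsection{Almost Euclidean charts}
For an $\R^N$-valued one-form $\xi=(\xi^1,\dots,\xi^N)$, let $G(\xi)=(\langle\xi^j,\xi^k\rangle)_{jk}$ be its Gram matrix. Define $\det\xi$ by $\xi^1\wedge\dots\wedge\xi^N=(\det\xi)\,d\vol_{\bar g}$, using the orientation of $M$.

\begin{definition}\label{def:chart}
A \emph{$(\Lambda,\delta,r)$-chart at $p$} consists of a $\Lambda$-Lipschitz map $u:M\to\R^N$ and a smooth $\R^N$-valued one-form $\xi$ on $B_{10r}(p)$, with $|\xi|\le\Lambda$, such that
\[
\fint_{B_{10r}(p)}E\le\delta,\qquad E:=|du-\xi|+r|\bar\nabla\xi|+|G(\xi)-I|+|\det\xi-1| .
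\]
\end{definition}

We do not require $u$ to be injective. The next proposition finds charts near every non-collapsed ball, at a comparable scale.

\begin{proposition}\label{prop:charts}
For every $v>0$ there is $\Lambda=\Lambda(v)$, and for every $\delta>0$ there is $\beta=\beta(v,\delta)\in(0,1)$, with the following property. If $0<\rho\le1$ and $\nu(B_\rho(q))\ge v\rho^N$, then there is $z\in B_{3\rho}(q)$ such that every point of $B_{\beta\rho}(z)$ admits a $(\Lambda,\delta,\beta\rho)$-chart.
\end{proposition}

\begin{proof}
Rescaling $g$ by $\rho^{-2}$ does not increase $\kappa$, so we may assume that $\rho=1$. In this proof, constants also depend on $v$. By Lemma~\ref{lem:comp}(ii),
\begin{equation}\label{eq:ahl}
C^{-1}r^N\le\nu(B_r(y))\le Cr^N\qquad\text{for }y\in B_{10}(q),\ r\le10 .
\end{equation}

\emph{Step 1: independent distance functions.} For $\mathbf a=(a_1,\dots,a_N)\in B_1(q)^N$, let $u_{\mathbf a}=(\bd_{a_1},\dots,\bd_{a_N})$. Fix $y\in B_1(q)$. Almost every $a\in B_1(q)$ can be written as $\exp_y(t\vartheta)$ with $t=\bd(a,y)<2$, and then $\bar\nabla\bd_a(y)=-\vartheta$. By Lemma~\ref{lem:comp}(i), the image of $\nu\llcorner B_1(q)$ under $a\mapsto\vartheta$ has density at most $C$ on the unit sphere of $T_yM$.

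The measure of the set of $N$-tuples of unit vectors with $|\det|<\eta$ tends to zero with $\eta$. Since $\nu(B_1(q))\ge v$, there is thus $\eta>0$, independent of $y$, such that $|\det du_{\mathbf a}(y)|\ge\eta$ for at least half of all $\mathbf a$. By Fubini's theorem we can fix $u=u_{\mathbf a}$ such that
\[
F:=|\det du|\quad\text{satisfies}\quad\int_{B_1(q)}F\ge\frac{\eta v}2 .
\]
Note that $0\le F\le1$ and $|du|^2=N$ a.e.

\emph{Step 2: a selection principle.} Let $y\in B_3(q)$ and $0<30r\le s\le1$. Suppose that a Borel measure $\sigma$ and a constant $C_1$ satisfy
\[
\int_{B_s(y)}F\ge C_1^{-1}s^N,\qquad\sigma(B_{3s}(y))\le C_1s^N .
\]
We claim that there is $z\in B_{2s}(y)$ with
\begin{equation}\label{eq:select}
\int_{B_r(z)}F\ge C_2^{-1}r^N,\qquad\sigma(B_{30r}(z))\le C_2r^N,
\end{equation}
where $C_2=C_2(C_1)$. Indeed, by Fubini's theorem and \eqref{eq:ahl}, the integral over $z\in B_{2s}(y)$ of $\int_{B_r(z)}F$ is at least $C^{-1}r^Ns^N$. The integral of $r^N+\sigma(B_{30r}(z))$ over the same set is at most $Cr^Ns^N$. Hence some $z$ satisfies
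\[
r^N+\sigma(B_{30r}(z))\le C\int_{B_r(z)}F\le Cr^N,
\]
which gives \eqref{eq:select}.

\emph{Step 3: harmonic replacement.} Let $s\le\frac1{30}$ be small. Apply Step 2 on $B_1(q)$ to $\sigma=\sum_j|\Delta\bd_{a_j}|$, which is admissible by Lemma~\ref{lem:comp}(iv). We obtain $y\in B_2(q)$ with
\[
\int_{B_s(y)}F\ge C^{-1}s^N,\qquad\sum_j|\Delta u^j|(\Omega)\le Cs^N,\qquad\text{where }\Omega:=B_{6s}(y).
\]
For small $s$ we have $\overline\Omega\ne M$, by \eqref{eq:ahl}. Let $h^j$ be the $g$-harmonic function with $h^j-u^j\in W_0^{1,2}(\Omega)$. The maximum principle gives $|h^j-u^j|\le12s$. Approximating $u^j-h^j$ by test functions with the same bound, we get
\[
\int_\Omega|d(u^j-h^j)|_g^2\,d\vol_g=\int_\Omega\langle du^j,d(u^j-h^j)\rangle_g\,d\vol_g\le12s\,|\Delta u^j|(\Omega)\le Cs^{N+1}.
\]
In particular $\fint_\Omega|dh|^2\le C$. By Lemma~\ref{lem:hess}, the measure
\[
\sigma'=\big(s^{-1/2}|dh-du|+s|\bar\nabla dh|\big)\,\nu\llcorner B_{3s}(y)
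\]
therefore has mass at most $Cs^N$. Apply Step 2 again, on $B_s(y)$, to $\sigma'$ and with $r=s^2$. We obtain $z\in B_{2s}(y)\subset B_3(q)$ with
\begin{equation}\label{eq:goodball}
\fint_{B_r(z)}|\det du|\ge C^{-1},\qquad\fint_{B_{30r}(z)}\big(|dh-du|+r|\bar\nabla dh|\big)\le C\sqrt s .
\end{equation}

\emph{Step 4: normalization.} Fix $\zeta\in C_c^\infty(\R)$ equal to $1$ on $[0,N]$, and put $\xi=\zeta(|dh|^2)\,dh$. The map $\mathbf w\mapsto\zeta(|\mathbf w|^2)\mathbf w$ is bounded and Lipschitz, and it fixes $du$. Hence
\[
|\xi|\le C,\qquad|\xi-du|\le C|dh-du|,\qquad|\bar\nabla\xi|\le C|\bar\nabla dh| .
\]
The gradients of $\det\xi$ and of the entries of $G(\xi)$ are bounded by $C|\bar\nabla\xi|$. By \eqref{eq:poinc} and \eqref{eq:goodball}, there is $y_0\in B_{11r}(z)$ with
\[
\fint_{B_{11r}(z)}\big(|G(\xi)-G(\xi)(y_0)|+|\det\xi-\det\xi(y_0)|\big)\le C\sqrt s .
\]
Since $|\det du-\det\xi|\le C|du-\xi|$, the first inequality in \eqref{eq:goodball} gives $|\det\xi(y_0)|\ge C^{-1}$ for small $s$. So there is a matrix $P$, with $|P|\le C$, such that $P\xi(y_0)$ is a positively oriented orthonormal coframe.

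The pair $(Pu,P\xi)$ satisfies $\fint_{B_{11r}(z)}E\le C\sqrt s$. It is thus a $(C,C\sqrt s,r)$-chart at every point of $B_r(z)$, with $C$ independent of $s$. Choose $s$ small in terms of $\delta$, and set $\beta=s^2$.
\end{proof}

\begin{lemma}\label{lem:chart}
For all $\Lambda,\eps>0$ there is $\delta>0$ such that every $(\Lambda,\delta,r)$-chart at $p$, with $r\le1$, satisfies:
\begin{enumerate}[\rm(a)]
\item $\big||u(y)-u(z)|-\bd(y,z)\big|\le\eps r$ for all $y,z\in B_r(p)$;
\item $\int_{B_r(p)}|\det du-1|\le\eps r^N$;
\item $\nu(B_r(p))\le(1+\eps)\omega_Nr^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here constants also depend on $\Lambda$. Set $E=+\infty$ on the null set where $u$ is not differentiable.

We first prove the following claim. If $y_0\in B_r(p)$, $0<\rho\le2r$, $0<\eta<1$ and $\fint_{B_{4\rho}(y_0)}E\le\eta^{2N+1}$, then
\begin{equation}\label{eq:claim}
\big||u(y)-u(z)|-\bd(y,z)\big|\le C\eta\rho\qquad\text{for all }y,z\in\overline B_\rho(y_0).
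\end{equation}
Each of the balls $B_{\eta\rho}(y)$ and $B_{\eta\rho}(z)$ fills at least a fraction $C^{-1}\eta^N$ of $B_{2\rho}(y_0)$. By Lemma~\ref{lem:comp}(iii), they contain points $y'$ and $z'$ such that $c=c_{y'z'}$ satisfies $\int_cE\le C\eta\rho$. The length $\ell$ of $c$ is at most $8r$.

Let $W(t)=\xi(\dot c(t))\in\R^N$. In an orthonormal frame $\xi$ is a square matrix, so $\xi^{T}\xi$ and $G(\xi)=\xi\xi^T$ have the same eigenvalues. It follows that $\big||W|-1\big|\le|G(\xi)-I|$. Thus
\[
\int_0^\ell|(u\circ c)'-W|+\int_0^\ell\big||W|-1\big|+r\int_0^\ell|W'|\le\int_cE\le C\eta\rho .
\]
Since $0\le\int|W|-|\int W|\le2\ell\int|W'|$, we get $\big||u(z')-u(y')|-\ell\big|\le C\eta\rho$. As $u$ is $\Lambda$-Lipschitz, \eqref{eq:claim} follows.

Taking $y_0=p$ and $\rho=r$ proves (a). Assertion (b) follows from $|\det du-1|\le CE$ and Lemma~\ref{lem:comp}(ii).

For (c), let $S$ be the set of $y\in B_r(p)$ such that $\fint_{B_t(y)}E\le\sqrt\delta$ for all $t\le8r$. The maximal inequality gives $\nu(B_r(p)\setminus S)\le C\sqrt\delta\,r^N$. For distinct $y,z\in S$, apply \eqref{eq:claim} with $y_0=y$ and $\rho=\bd(y,z)$. If $\delta$ is small, it shows that $u(y)\ne u(z)$. By the area formula and (a),
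\[
\int_S|\det du|=\Leb^N(u(S))\le\omega_N(1+\eps)^Nr^N .
\]
Combining this with (b), and starting from a smaller $\eps$, proves (c).
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{The limit of the conformal metrics}

\begin{proposition}\label{prop:bar}
Let $f_i$ be $(\lambda,\kappa,A)$-gauges on oriented manifolds $(M_i,g_i)$, and let $\bar g_i=e^{2f_i}g_i$. If $(M_i,\bar g_i,x_i)$ converges to $(\bar X,\bd,\bar x,\nu,\bar T)$ and $\nu\ne0$, then $\bar X$ is countably $\haus^N$-rectifiable and locally Ahlfors $N$-regular, $\bar T$ orients $\bar X$, and
\[
\|\bar T\|=\nu=\haus^N .
\]
\end{proposition}

\begin{proof}
Write $\nu_i=\vol_{\bar g_i}$ and fix $R>0$. By Lemma~\ref{lem:comp}(ii) and $\nu\neq0$, there is $v=v(R)>0$ such that
\begin{equation}\label{eq:ahl2}
v\rho^N\le\nu_i(B_\rho(q))\le C\rho^N\qquad\text{for }q\in B_{R+5}(x_i),\ \rho\le1 .
\end{equation}
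These bounds pass to the limit. Hence $\nu$ is locally Ahlfors $N$-regular and locally comparable to $\haus^N$. In particular, the Lebesgue differentiation theorem holds for $\nu$.

\emph{Step 1: almost every point is a limit of centres of charts.} Let $\Lambda=\Lambda(v)$ be given by Proposition~\ref{prop:charts}. For $k\ge1$, let $\delta_k$ be given by Lemma~\ref{lem:chart} with $\eps=1/k$. Consider the points $p\in\bar X$ for which there are $r<1/k$, a subsequence, and points $p_i\to p$ admitting $(\Lambda,\delta_k,r)$-charts. Let $U_k$ be the interior of this set.

Let $q\in B_R(\bar x)$ and $\rho<1/k$. Apply Proposition~\ref{prop:charts} at points $q_i\to q$, and let $z$ be a subsequential limit of the resulting points $z_i$. Then
\[
B_{\beta\rho}(z)\subset U_k\cap B_{4\rho}(q),
\]
with $\beta$ independent of $\rho$. So $q$ is not a density point of $\bar X\setminus U_k$. It follows that $U=B_R(\bar x)\cap\bigcap_kU_k$ has full $\nu$-measure in $B_R(\bar x)$.

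\emph{Step 2: estimates at a point $p\in U$.} For each $k$, take a radius $r_k<1/k$ and $(\Lambda,\delta_k,r_k)$-charts $u_i$ at points $p_i\to p$, normalized by $u_i(p_i)=0$. Along a further subsequence, $u_i$ converges to a $\Lambda$-Lipschitz map $u_{(k)}:\bar X\to\R^N$. Parts (a) and (c) of Lemma~\ref{lem:chart} give
\begin{gather}
\big||u_{(k)}(y)-u_{(k)}(z)|-\bd(y,z)\big|\le r_k/k\qquad\text{for }y,z\in B_{r_k}(p),\label{eq:iso}\\
\nu(B_{r_k}(p))\le(1+1/k)\,\omega_Nr_k^N.\label{eq:upper}
\end{gather}
Let $\phi_i=(1-\bd_{p_i}/r_k)_+$. By part (b) of the same lemma and \eqref{eq:ahl2},
\[
T_i(\phi_i,u_i)=\int\phi_i\det du_i\,d\nu_i\ge\Big(\frac v{2^{N+1}}-\frac1k\Big)r_k^N .
\]
By Lemma~\ref{lem:test}, this inequality passes to $\bar T$. Thus, for large $k$,
\begin{equation}\label{eq:lower}
\|\bar T\|(B_{r_k}(p))\ge\frac v{2^{N+2}\Lambda^N}\,r_k^N .
\end{equation}

\emph{Step 3: conclusion.} By \eqref{eq:lsc}, $\|\bar T\|\le\nu$. By \eqref{eq:upper}, \eqref{eq:lower} and differentiation, the density $d\|\bar T\|/d\nu$ is positive a.e.\ in $B_R(\bar x)$. Since $R$ is arbitrary, $\haus^N(\bar X\setminus\set(\bar T))=0$, and $\bar X$ is countably $\haus^N$-rectifiable. Now (K2) and \eqref{eq:upper} give $d\nu/d\haus^N\le1$ a.e.

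We next show that the tangent norms are Euclidean. Let $h:K\to B_R(\bar x)$ be biLipschitz. For a.e.\ $q\in K$, property (K1) holds, $q$ is a density point of $K$, and $p=h(q)\in U$. Take small vectors $w,w'\in\R^N$. Approximate the four points $q$, $q\pm r_kw$, $q+r_kw'$ by points of $K$, with error $o(r_k)$, and apply \eqref{eq:iso} to their images under $h$. Letting $k\to\infty$ shows that $(\{0,w,-w,w'\},\|\cdot\|_q)$ embeds isometrically in Euclidean space. The image of $0$ is then the midpoint of the images of $\pm w$, and so
\[
\|w'+w\|_q^2+\|w'-w\|_q^2=2\|w\|_q^2+2\|w'\|_q^2 .
\]
Hence $\|\cdot\|_q$ is Euclidean, and $\mathsf a=1$ a.e.\ in \eqref{eq:rep}. Altogether,
\[
\haus^N\le|\theta_{\bar T}|\,\haus^N=\|\bar T\|\le\nu\le\haus^N .
\]
All these measures therefore coincide, and $|\theta_{\bar T}|=1$ a.e. The lower Ahlfors bound holds at every point, so $\set(\bar T)=\bar X$.
\end{proof}

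\subsection{Proofs of Theorems \ref{thm:gauge} and \ref{thm:main}, and of Corollary \ref{cor:kato}}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Since $g_i\le\bar g_i\le e^{2A}g_i$, Lemma~\ref{lem:comp}(ii) holds for both $g_i$ and $\bar g_i$. By Gromov's compactness theorem and Section~\ref{ss:currents}, both sequences subconverge.

Let $(X,\dist,x,\mu,T)$ be a limit for the metrics $g_i$. By Lemma~\ref{lem:comp}(ii), $\mu=0$ if and only if $\liminf_i\vol_{g_i}(B_1(x_i))=0$. In that case these volumes tend to zero, and $T=0$ by \eqref{eq:lsc}.

Assume that $\mu\ne0$. Pass to a subsequence along which $(M_i,\bar g_i,x_i)$ converges to some $(\bar X,\bd,\bar x,\nu,\bar T)$. By Arzel\`a--Ascoli, we may also assume that the identity maps $(M_i,\bar g_i)\to(M_i,g_i)$ converge to a bijection $\Phi:\bar X\to X$ with
\[
e^{-A}\,\bd(y,z)\le\dist(\Phi(y),\Phi(z))\le\bd(y,z).
\]
The integral $T_i(\phi_i,\pi_i)$ does not depend on the metric, and the two metrics have the same uniformly Lipschitz sequences of functions. Lemma~\ref{lem:test}, applied to both convergences, therefore gives $T=\Phi_\#\bar T$.

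Moreover $e^{-NA}\Phi_\#\nu\le\mu\le\Phi_\#\nu$, so $\nu\neq0$ and Proposition~\ref{prop:bar} applies. Rectifiability, Ahlfors regularity, the canonical set and the multiplicity are preserved by biLipschitz maps. Hence $T$ orients $X$. Finally, since $\|\bar T\|=\nu=\haus^N$ on $\bar X$, each of the measures $\|T\|$, $\mu$, $\haus^N$ on $X$ lies between $e^{-NA}\Phi_\#\nu$ and $\Phi_\#\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemma~\ref{lem:gauge} with Theorem~\ref{thm:gauge}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kato}]
Given $0<\gamma\le\frac14$, there is $t_0>0$ such that $\kato_{t_0}(M_i,g_i)\le\gamma$ for all large $i$. By Theorem~\ref{thm:main}, $T$ orients $X$, and $\|T\|$, $\mu$, $\haus^N$ agree up to the factor $e^{6N\gamma}$. These measures do not depend on $\gamma$, so we may let $\gamma\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
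The shapes used below are familiar. Thin spikes and sheets joined by many tunnels appear in \cite{SW1,SW2}, the necks are related to those of \cite{AX2}, and shortcuts along thin tubes appear in \cite{LNN}. What has to be checked is the value of the Kato constant. Throughout, $\eps=1/i$ with $i$ large. We pass to a convergent subsequence using Section~\ref{ss:currents}.

The Ricci eigenvalues of $dr^2+w(r)^2g_{S^{N-1}}$ are
\[
-(N-1)\frac{w''}w\qquad\text{and}\qquad-\frac{w''}w+(N-2)\frac{1-(w')^2}{w^2}.
\]
If $|w'|\le1$, then $\Ric_-=(N-1)(w'')_+/w$. In the first two examples we use the function
\begin{equation}\label{eq:U}
U(r)=\int_r^\infty w^{1-N}(s)\Big(\int_0^s(N-1)(w'')_+\,w^{N-2}\Big)ds,
\end{equation}
which solves $-\Delta U=\Ric_-$.

\begin{proof}[Proof of {\rm(i)}]
Let $\delta=\eps^3$. Choose a smooth $w$ on $[0,\infty)$ with $w(0)=0$ such that $w'$ equals $1$ near $0$, is non-increasing on $[0,\eps]$, equals $\eps$ on $[\eps,1]$, is non-decreasing on $[1,1+\delta]$, and equals $1$ afterwards. This defines a complete metric on $\R^N$, and $a:=w(1)\in[\eps,2\eps]$.

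The inner integral in \eqref{eq:U} vanishes for $s\le1$ and is at most $(N-1)(1-\eps)(a+\delta)^{N-2}$. Moreover
\[
\int_1^\infty w^{1-N}\le\delta a^{1-N}+\frac{a^{2-N}}{N-2}.
\]
Since $\delta/a\le\eps^2$, Lemma~\ref{lem:super} gives, for small $\eps$ and all $t$,
\[
\kato_t\le\sup U\le\gamma_N(1-\eps)(1+\eps^2)^{N-2}\big(1+(N-2)\eps^2\big)<\gamma_N .
\]
The region $\{r\ge1+\delta\}$ is the exterior of a Euclidean ball of radius at most $3\eps$, and $w\le3\eps$ on the rest. With base points on $\{r=2\}$, the sequence is non-collapsed and converges to $\R^N$ with a unit segment attached. The segment is $\haus^N$-negligible, so by \eqref{eq:rep} its interior does not meet $\set(T)$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $\rho=\eps^4$ and $\delta=\eps\rho$. From the torus $\mathbb T=\R^N/\mathbb Z^N$ remove the balls of radius $\rho$ centred at the points of $\eps\mathbb Z^N$. Let $M_i$ be the double of the result. Near each neck the metric is $dr^2+(\rho+|r|)^2g_{S^{N-1}}$. Replace $\rho+|r|$ by a smooth, even, convex function $w$ that agrees with it for $|r|\ge\delta$. Then $|w'|\le1$ and $w\ge\rho+|r|$, and $w\le\rho+\delta$ on $[-\delta,\delta]$.

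The function \eqref{eq:U} is even, and
\[
0\le U\le(N-1)(\rho+\delta)^{N-2}\,\frac{\rho^{2-N}}{N-2}=\gamma_N(1+\eps)^{N-2}.
\]
For $|r|\ge\delta$ it equals $c\,w^{2-N}$, with $c\le C\rho^{N-2}$. Cut it off in the flat annuli $\eps/8\le w\le\eps/4$, and sum over the necks. The supports are disjoint, and the cut-offs change the Laplacian by at most $C\rho^{N-2}\eps^{-N}\le C\eps$. By Lemma~\ref{lem:super},
\[
\kato_t\le\gamma_N(1+\eps)^{N-2}+C\eps t .
\]

The volumes tend to $2$. The folding map $F_i:M_i\to\mathbb T$ is $1$-Lipschitz. It distorts distances by at most $C\eps$, because changing sheet costs at most $C\eps$, and avoiding the holes along a minimizing segment costs at most $C\rho/\eps$. So the maps $F_i$ subconverge to an isometry, by which we identify $X$ with $\mathbb T$.

The reflection of the double reverses the orientation and preserves $F_i$. Hence $T_i(\phi\circ F_i,\pi\circ F_i)=0$ for all Lipschitz $\phi$ and $\pi$ on $\mathbb T$. Lemma~\ref{lem:test} gives $T=0$.
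\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Let $m=N-1\ge3$ and $\rho=\eps^4$. Fix $\chi\in C_c^\infty(B_1^{\R^m};[0,1])$ with $\chi(0)=1$, and a small $\eta\in(0,\frac12)$. On $\R^m\times\R$ consider
\[
g_i=|dy|^2+w_i(y)^2dz^2,\qquad w_i(y)=1-\eta\sum_{c\in\eps\mathbb Z^m}\chi\Big(\frac{y-c}\rho\Big).
\]
The metric is Euclidean outside the tubes $\{|y-c|<\rho\}$. Inside them, $\Ric_-\le C\eta\rho^{-2}$.

On functions of $y$, the Laplacian is $\Delta_{\R^m}+\langle\nabla\log w_i,\nabla\,\cdot\,\rangle$. The function
\[
U=B\eta\big(1+|y-c|^2/\rho^2\big)^{-(m-2)/2}
\]
is superharmonic on $\R^m$. In the tube around $c$, we have $-\Delta_{\R^m}U\ge C^{-1}B\eta\rho^{-2}$, while the drift term is at most $CB\eta^2\rho^{-2}$. Thus, for $B=B(N)$ large and $\eta$ small, $-\Delta U\ge\Ric_-$ on $\{|y-c|\le\eps/4\}$. Cutting off and summing as in (ii) produces an error of at most $C\rho^{m-2}\eps^{-m}\le C\eps$. Hence $\kato_1\le B\eta+C\eps\le\gamma$ for small $\eta$ and large $i$.

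We claim that the distances $\dist_{g_i}$ converge locally uniformly to the distance of the norm
\[
\|v\|=\min_{t\in\R}\big(|v-te_N|+(1-\eta)|t|\big).
\]
For the upper bound, move to the axis of the nearest tube, follow it for a displacement $te_N$, move back, and finish along a straight line.

For the lower bound, note that the dual unit ball consists of the forms $\ell(y,z)=a\cdot y+bz$ with $|a|^2+b^2\le1$ and $|b|\le1-\eta$. Let $\Psi_i:\R^m\to\R^m$ collapse each ball $B_\rho(c)$ to its centre, stretch each annulus $B_{\eps/2}(c)\setminus B_\rho(c)$ affinely in the radial variable onto $B_{\eps/2}(c)$, and fix all other points. Then $\Psi_i$ is $(1-2\rho/\eps)^{-1}$-Lipschitz and converges uniformly to the identity. The function $a\cdot\Psi_i(y)+bz$ has $g_i$-gradient of norm $|b|/w_i\le1$ in the tubes, and of norm at most $1+o(1)$ outside them. It converges uniformly to $\ell$, which proves the claim.

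We may thus identify $X$ with $(\R^N,\|\cdot\|)$, and then $\mu=\Leb^N$. By Lemma~\ref{lem:test}, $T$ is the standard orientation current of $\R^N$. Choose a Euclidean orthonormal basis $\ell^1,\dots,\ell^N$ of linear forms with $\ell^j(e_N)=N^{-1/2}\le1-\eta$ for all $j$. These forms are $1$-Lipschitz for $\|\cdot\|$, so $\|T\|\ge\Leb^N$. By \eqref{eq:lsc}, $\|T\|=\Leb^N$.

The unit ball $K$ of $\|\cdot\|$ is the convex hull of the Euclidean unit ball and the points $\pm(1-\eta)^{-1}e_N$. It is not an ellipsoid, and $\Leb^N(K)>\omega_N$. Therefore
\[
\haus^N=\frac{\omega_N}{\Leb^N(K)}\,\Leb^N\ne\|T\| .\qedhere
\]
\end{proof}

\end{document}
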